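\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\I}{\mathcal I}
\newcommand{\rec}{\mathbf{rec}}
\newcommand{\rep}{\mathbf{rep}}
\newcommand{\dist}{\mathbf{dist}}

\title{Patterns that force an algebraic generating function\\ for inversion sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a set of patterns \emph{tame} if the inversion sequences avoiding it, together with any finite set of further patterns, have an algebraic generating function. We determine all tame sets of patterns of length 3, all tame finite sets of indecomposable patterns of any length, and all tame single patterns. A set of patterns of length 3 is tame exactly when it contains 001, 012, 021 or 102, or both 000 and 011, or both 201 and 210. A single pattern is tame exactly when it is contained in 0021, 0132 or 0213. This gives a common explanation for many algebraicity results that were found one class at a time. It also shows that the class avoiding 100 and 102, for which no equation had been guessed, is algebraic, and we compute its generating function.
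\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

An \emph{inversion sequence} of size $n$ is a sequence of integers $\sigma=(\sigma_1,\dots,\sigma_n)$ with $0\le\sigma_i<i$. A \emph{pattern} is a nonempty sequence whose set of values is $\{0,\dots,k\}$ for some $k$. A sequence \emph{contains} a pattern if one of its subsequences is order-isomorphic to it, and \emph{avoids} it otherwise. We write $\I(P)$ for the set of inversion sequences avoiding every pattern of $P$, and $F_P(x)=\sum_{\sigma\in\I(P)}x^{|\sigma|}$. A finite set $P$ is \emph{tame} if $F_{P\cup Q}(x)$ is algebraic for every finite set of patterns $Q$.

The \emph{direct sum} $\alpha\oplus\beta$ of two patterns is $\alpha$ followed by a copy of $\beta$ shifted just above the values of $\alpha$. A pattern is \emph{indecomposable} if it is not a direct sum. Two families of indecomposable patterns will be important:
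$$D_k=(k,k-1,\dots,0),\qquad U_k=(k,0,1,\dots,k-1)\qquad(k\ge0).$$
The \emph{width} of a sequence is the largest number of distinct values that are smaller than a given entry and occur to its right. A \emph{record} is a positive entry greater than all entries to its left. Let $\rec(\sigma)$ be the number of records, $\dist(\sigma)$ the number of distinct values, and $\rep(\sigma)=|\sigma|-\dist(\sigma)$. The \emph{refined} generating function of $\I(P)$ is
$$F_P(x,r,w)=\sum_{\sigma\in\I(P)}x^{|\sigma|}r^{\rec(\sigma)}w^{\rep(\sigma)}.$$

\subsection{Context and summary of results}

The enumeration of pattern-avoiding inversion sequences began in \cite{MS15,CMSW}. Following \cite{YL,KMY}, Testart \cite{Tes} obtained polynomial-time formulas for the last classes defined by one or two patterns of length 3. Britt and Beaton \cite{BB} did the same for the triples of relations of \cite{MSav}. These works leave open which generating functions are algebraic, and why. The known algebraic cases each have their own proof; Table~\ref{tab} lists a selection. Four of them are stated as conjectures in \cite[Section 6]{Tes} and proved there or in \cite{Tes2}. For the other classes studied in \cite{Tes}, a computer search found no equation.

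\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Patterns & Algebraicity & Tame by\\ \hline
021 & \cite{CMSW,MS15} & Proposition \ref{pwidth}\\
021 and one pattern of length 4 & \cite{MY} & Proposition \ref{pwidth}\\
\{201, 210\} & \cite{CL,Pan} & Proposition \ref{pwidth}\\
102 & \cite{MS15} & Proposition \ref{p102}\\
\{102, 201\}, \{102, 210\} & \cite{Tes} & Proposition \ref{p102}\\
\{000, 102\} & \cite[Appendix]{Tes}, see also \cite{KKKS} & Proposition \ref{p102}\\
\{010, 102\} & \cite{Tes2} & Proposition \ref{p102}\\
the 14 sets in \cite[Table 1]{BB} & \cite{BB} and references there & Propositions \ref{pwidth}, \ref{p102}\\
0021 & \cite{Man} & Proposition \ref{p021}\\
\textbf{\{100, 102\}} & \textbf{Theorem \ref{t100}} & Proposition \ref{p102}\\ \hline
\end{tabular}
\caption{Some classes with an algebraic generating function.}\label{tab}
\end{table}

We show that these results are instances of one phenomenon, and we locate its boundary.

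\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] A set of patterns of length 3 is tame if and only if it includes one of
$$\{001\},\quad\{012\},\quad\{021\},\quad\{102\},\quad\{000,011\},\quad\{201,210\}.$$
\item[(b)] A finite set of indecomposable patterns is tame if and only if it contains $00$, or contains both $D_i$ and $U_j$ for some $i,j\ge0$.
\item[(c)] A single pattern is tame if and only if it is contained in $0021$, $0132$ or $0213$.
\end{enumerate}
\end{thm}

In the first two cases, tameness can be read from a single series.

\begin{thm}\label{refined}
Let $P$ be a set of patterns of length 3, or a finite set of indecomposable patterns. If $P$ is tame, then $F_P(x,r,w)$ is algebraic. Otherwise $F_P(x,r,w)$ is not D-finite, and there is a finite set $Q$ such that $F_{P\cup Q}(x)$ is not D-finite.
\end{thm}

Thus 7904 of the 8192 sets of patterns of length 3 are tame. Criterion (a) holds for every set in \cite[Table 1]{BB}, where the series are algebraic. It fails for every set in \cite[Table 2]{BB}, where they are not believed, or not known, to be algebraic. We do not prove that $F_P(x)$ itself is transcendental whenever $P$ is not tame. This is false for $P=\{0012\}$ by \cite{Che}, and for patterns of length 3 we leave it as Conjecture~\ref{cj}.

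For permutations, the model for results of this kind is the theorem of Albert and Atkinson \cite{AA} on classes with finitely many simple permutations. Our way of tracking extra patterns follows the query-complete sets of \cite{BHV}. For inversion sequences one must also enforce the condition $\sigma_i<i$. Sections~\ref{swidth} and~\ref{ssplit} do this with one catalytic variable, using the shifted inversion sequences of \cite{Tes}. Section~\ref{strans} constructs the obstructions to tameness, and Section~\ref{sclass} deduces the two theorems.

\subsection{Notation and preliminaries}

We write $[a,b]$ for an interval of integers, $\varepsilon$ for the empty sequence, $\sigma\cdot\tau$ for concatenation, and $\tau+k$ for the sequence obtained by adding $k$ to each entry. We set $\max(\varepsilon)=-1$.

A series is \emph{D-finite} in $x$ if it satisfies a nonzero linear differential equation in $x$ with coefficients polynomial in all the variables. Algebraic series are D-finite, and the analytic continuations of a convergent univariate D-finite series have finitely many singular points. For a series in $x$ whose coefficients are polynomials in other variables, both properties survive the specialization of those variables: first divide the equation by the highest possible power of the factor that is about to vanish.

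For a series $T(z,u)$, let $\Delta T=(T(z,u)-T(z,0))/u$. We use the following extension to systems of a theorem of Bousquet-M\'elou and Jehanne \cite{BMJ}.

\begin{thm}[Notarantonio and Yurkevich \cite{NY}]\label{NY}
Let $\mathbb K$ be a field of characteristic $0$, let $f_1,\dots,f_k\in\mathbb K[u]$, and let $Q_1,\dots,Q_k$ be polynomials over $\mathbb K$. The system
$$T_i=f_i(u)+z\,Q_i(T_1,\Delta T_1,\dots,T_k,\Delta T_k,z,u)\qquad(1\le i\le k)$$
has a unique solution in $\mathbb K[u][[z]]^k$, and its components are algebraic over $\mathbb K(z,u)$.
\end{thm}

\section{Removing the first entry}\label{swidth}

\subsection{Method}

In Sections~\ref{swidth} and~\ref{ssplit}, $P$ is a finite set of patterns, and $\ell\ge1$ is an upper bound on their lengths. We attach to the entries of a sequence labels from a fixed finite set. The \emph{profile} of a labelled sequence is the set of its labelled subsequences of length at most $\ell$, up to label-preserving order isomorphism. There are finitely many profiles. The profile tells which labels occur and whether the sequence avoids $P$.

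\begin{lem}\label{lprof}
Consider an operation that assembles a labelled sequence from the entries of several labelled inputs. Assume that:
\begin{itemize}
\item two entries of the same input keep their relative position and relative value;
\item the relative position and relative value of two entries of different inputs depend only on their labels and on the inputs they come from;
\item the new label of an entry depends only on its old label and on its input.
\end{itemize}
Then the profiles of the inputs determine the profile of the output.
\end{lem}
\begin{proof}
A subsequence of the output of length at most $\ell$ is made of one such subsequence from each input. Their isomorphism classes determine its class.
\end{proof}

When we use this lemma, a newly created entry counts as an input of length one.

A \emph{specification} is a set of objects, each with a \emph{size} in $\mathbb N$, a \emph{shift} in $\mathbb N$, a \emph{type} in a finite set, and a \emph{weight} which is a monomial in $r$ and $w$. There are finitely many initial objects, of size $0$. Every other object arises in exactly one way by applying one of finitely many rules to one or two objects. We require the following.
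\begin{enumerate}
\item A rule adds the sizes of its inputs, plus a positive constant.
\item A rule adds the shifts of its inputs, plus a nonnegative constant, unless it is a \emph{lowering} rule. A lowering rule takes one input, which must have positive shift, and decreases the shift by $1$.
\item Apart from this positivity condition, the types of the inputs decide whether a rule applies. They also determine the type of the output, and the quotient of its weight by the product of the input weights, which is a monomial.
\end{enumerate}

\begin{lem}\label{lspec}
In a specification, the weighted generating function by size of the objects of shift $0$ and of any given type is algebraic.
\end{lem}
\begin{proof}
Let $T_\theta(z,u)$ count the objects of type $\theta$, with $z$ marking size and $u$ marking shift. There are finitely many objects of each size, so $T_\theta\in\mathbb K[u][[z]]$ with $\mathbb K=\mathbb Q(r,w)$. A rule applied to inputs of given types contributes a monomial divisible by $z$, times a series of the form $T_{\theta'}$, $T_{\theta'}T_{\theta''}$ or $\Delta T_{\theta'}$. Apply Theorem~\ref{NY} and set $u=0$.
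\end{proof}

\subsection{Sequences of bounded width}

The next construction keeps only the relative order of the values that lie below the current maximum and will be used later. It is related to the insertion encoding \cite{ALR} and to the commitments of \cite{Pan}.

\begin{prop}\label{pwidth}
If the sequences of $\I(P)$ have bounded width, then $F_P(x,r,w)$ is algebraic. In particular, $P$ is tame.
\end{prop}
\begin{proof}
Let $k$ bound the width. For a sequence with $j$ distinct negative values, let $\nu$ replace these values by $-j,\dots,-1$, preserving their order. We call $j$ the \emph{depth}. A \emph{configuration} is a pair $(\tau,s)$, where $\tau=\nu(\tau)$ is an integer sequence, $s\ge0$, and $\tau_i<i+s$ for all $i$. Its size is $2|\tau|+s$, its shift is $s$, and its weight is $r^{\rec(\tau)}w^{\rep(\tau)}$.

Every configuration other than $(\varepsilon,0)$ has a \emph{parent}, whose size is smaller by $1$. If $\tau$ is nonempty and $\tau_1\le0$, the parent is $(\nu(\tau_2,\dots,\tau_{|\tau|}),s+1)$. Otherwise $s\ge1$, and the parent is $(\nu(\tau-1),s-1)$. Hence the children of a configuration $(\tau,s)$ of depth $j$ are:
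\begin{itemize}
\item if $s\ge1$, the pairs $(\nu(v\cdot\tau),s-1)$ for $v\in\{0,-\frac12,-1,\dots,-j-\frac12\}$;
\item if $\tau=\varepsilon$ or $\tau_1\ge0$, the pair $(\tau',s+1)$, where $\tau'$ is obtained by adding $1$ to the nonnegative entries;
\item if $\tau_1\ge0$ and $j\ge1$, the pair $(\tau+1,s+1)$.
\end{itemize}

Our objects are the configurations that have depth at most $k$, as do all their ancestors. Label an entry $v$ by $\min(v,1)$. The type of an object consists of its profile and the label of its first entry, if any. Lemma~\ref{lprof} applies to each rule. The first rule preserves $\rec$, and increases $\rep$ by $1$ exactly when $v$ occurs in $\tau$. The other two preserve $\rep$, and increase $\rec$ by $1$ exactly when $\tau_1=0$. So we have a specification.

It remains to check that $(\sigma,0)$ is an object for every $\sigma\in\I(P)$. Let $n=|\sigma|$. By induction, each ancestor has the form
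$$\big(\nu((\sigma_{i+1},\dots,\sigma_n)-v),\ i-v\big),\qquad\text{where } i=n \text{ or } v\le\max(\sigma_1,\dots,\sigma_{i+1}).$$
Its negative entries come from entries smaller than $v$ that lie to the right of an entry at least $v$. Thus its depth is at most $k$. Therefore $\I(P)$ is the set of objects of shift $0$ and depth $0$ that avoid $P$. Lemma~\ref{lspec} shows that $F_P(z^2,r,w)$ is algebraic. The same holds for $P\cup Q$, whose class also has bounded width.
\end{proof}

\section{Splitting at an extremal value}\label{ssplit}

In this section, sequences may contain an extra letter $*$. It is smaller than every integer, and it is unchanged when we add an integer to a sequence.

\subsection{The patterns 102 and 0213}

We use the decomposition at the first minimum from \cite[Section 5]{Tes}.

\begin{prop}\label{p102}
If $\I(P)\subseteq\I(102)$, then $F_P(x,r,w)$ is algebraic. If $\I(P)\subseteq\I(0213)$, then $F_P(x)$ is algebraic.
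\end{prop}
\begin{proof}
We use two kinds of objects. Each is a pair $(\tau,s)$, where $s\ge0$ and $\tau$ is a sequence over $\mathbb N\cup\{*\}$ whose integer entries avoid 102. Its size is $2|\tau|+s$ and its shift is $s$.
\begin{itemize}
\item A \emph{configuration} satisfies $\tau_i<i+s$ for all $i$. Its weight is $r^{\rec(\tau)}w^{\rep(\tau)}$.
\item A \emph{word} satisfies $\tau_i\le s$ for all $i$. Its weight is $w^{\rep(\tau)}$.
\end{itemize}
For each kind, $(\varepsilon,0)$ is initial. Any other object falls into exactly one of three cases.
\begin{enumerate}
\item The first entry is $0$ or $*$. Removing it gives a configuration of shift $s+1$, or a word of shift $s$. Conversely, prepending $0$ or $*$ never creates an occurrence of 102 among the integer entries.
\item The sequence does not start with $*$ and does not contain $0$. Then $s\ge1$, and $(\tau-1,s-1)$ is any object of the same kind that does not start with $*$.
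\item The first entry is positive and $0$ occurs. Split at the first $0$:
$$\tau=(\alpha+h)\cdot0\cdot\beta,$$
where $h\ge1$ is the least integer entry before this $0$. Since $h\le\tau_1\le s$, the pair $(\alpha,s-h)$ is an object of the same kind. It contains $0$ and does not start with $*$. Since 102 is avoided, $(\beta,h)$ is a word.
\end{enumerate}
In case 3, any such $\alpha$ and any word $(\beta,h)$ with $h\ge1$ can be combined. Indeed, an occurrence of 102 that starts in $\alpha+h$ ends with a value greater than $h$, so it lies in $\alpha+h$. The displayed $0$ cannot start an occurrence. Finally, the entries of $0\cdot\beta$ are at most $h\le s$. This rule adds the shifts, and adds the sizes plus $2$.

Label each entry according to whether it is $*$, whether it is $0$, and, in a word, whether it equals $s$. The type of an object consists of its kind, its profile, the label of its first entry, and, for a word, whether $s=0$. In case 3, an integer entry from $\alpha$ exceeds an integer entry from $\beta$, unless they were $0$ and $h$ respectively, in which case they become equal. So Lemma~\ref{lprof} applies, as it does in cases 1 and 2.

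The types tell which of the values $*,0,h$ are shared between the parts, so they determine the change in $\rep$. The statistic $\rec$ is unchanged in case 1. In cases 2 and 3 it is that of $\tau-1$ or $\alpha$ respectively, plus $1$ if that sequence starts with $0$. We therefore have a specification.

The elements of $\I(102)$ are the configurations of shift $0$ without $*$. This proves the first claim, by Lemma~\ref{lspec}. An inversion sequence avoids 0213 if and only if its positive entries avoid 102. So the nonempty elements of $\I(0213)$ are the sequences $0\cdot(\tau+1)$, with each $*$ replaced by $0$, where $(\tau,0)$ is a configuration. The profile of $\tau$ decides whether this sequence avoids $P$, which proves the second claim.
\end{proof}

\subsection{The patterns 0021 and 0132}

\begin{prop}\label{p021}
If $\I(P)$ is contained in $\I(0021)$ or in $\I(0132)$, then $F_P(x)$ is algebraic.
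\end{prop}
\begin{proof}
Call $(\tau,g)$ \emph{admissible} if $g\ge0$ and $\tau$ is a sequence over $\mathbb N\cup\{*\}$ that does not start with $*$, satisfies $\tau_i<g+i$, and whose integer entries avoid 021. An inversion sequence avoids 0132 if and only if its positive entries avoid 021. So the nonempty elements of $\I(0132)$ are uniquely written as $0^{g+1}\cdot(\tau+1)$, with $*$ replaced by $0$, for an admissible pair $(\tau,g)$.

Next, write an inversion sequence uniquely as $(0,1,\dots,g-1)\cdot\tau$, where $\tau=\varepsilon$ or $\tau_1<g$. It avoids 0021 if and only if $\tau$ avoids 021. Indeed, the last three entries of an occurrence of 0021 lie in $\tau$. Conversely, if $(a,c,b)$ is an occurrence of 021 in $\tau$, then $(a,a,c,b)$ is an occurrence of 0021 when $a<g$, and $(\tau_1,\tau_1,c,b)$ is one when $a\ge g$.

We again use two kinds of objects, all of weight $1$.
\begin{itemize}
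\item A \emph{triple} $(\tau,g,h)$ consists of an admissible pair and an integer $h$ with $g-1\le h\le g+|\tau|$, such that the integer entries of $\tau$ are at most $h$. Its size is $g+|\tau|+h+1$ and its shift is $g+|\tau|-h$. The initial triple is $(\varepsilon,0,-1)$.
\item A \emph{word} $(\alpha,m)$ consists of $m\ge0$ and a sequence over $[0,m]\cup\{*\}$ whose integer entries avoid 021. Its size is $2m+|\alpha|$ and its shift is $|\alpha|$. The initial word is $(\varepsilon,0)$.
\end{itemize}
A noninitial triple falls into exactly one of three cases.
\begin{enumerate}
\item The value $h$ does not occur in $\tau$. If $g\le h$, the triple arises from $(\tau,g,h-1)$ by a lowering rule. If $g=h+1$, it arises from $(\tau,g-1,h-1)$, which has the same shift.
\item The value $h$ occurs and the last entry is $h$ or $*$. Removing this entry gives a triple whose shift is smaller by $1$. Conversely, we may append $h$ whenever $h\ge0$, and $*$ whenever $h$ occurs.
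\item The value $h$ occurs and the last entry is a smaller integer. Split at the last $h$:
$$\tau=(\beta+m)\cdot h\cdot\alpha,$$
where $m<h$ is the largest integer entry of $\alpha$. Since 021 is avoided, the integer entries before this $h$ are at least $m$. In particular $m\le\tau_1\le g$. Thus $(\beta,g-m,h-m)$ is a triple with $h-m\ge1$, and $(\alpha,m)$ is a word that contains $m$ and does not end with $*$.
\end{enumerate}
In case 3, any such triple and word can be combined, because an occurrence of 021 that starts before $\alpha$ ends with a value greater than $m$. This rule adds the sizes plus $1$, and adds the shifts plus $1$.

Noninitial words are decomposed in a similar way. If the last entry is $m$ or $*$, we remove it. Otherwise, if $m$ does not occur, we pass to $(\alpha,m-1)$. Otherwise we split at the last $m$ as in case 3, obtaining two words.

The labelled sequence of a triple is $(0,\dots,g-1)\cdot\tau$, and that of a word is $(0,\dots,m-1)\cdot\alpha$. The label of an entry says whether it belongs to the increasing prefix, whether it is $*$, whether it is $0$, and whether it is the \emph{top} value $h$ or $m$. In case 3, the output consists of the prefix of the word, the prefix of the triple, $\beta+m$, $h$ and $\alpha$, in this order. An integer entry from the triple exceeds an integer entry from the word, unless they are labelled $0$ and top respectively, in which case they become equal. In the other rules, a new entry is $*$ or equals the old or the new top value. So Lemma~\ref{lprof} applies throughout.

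The type consists of the kind, the profile, and the answers to these questions: whether the top value is $-1$, $0$ or larger; for a word, whether it ends with $*$; for a triple, whether $g=h+1$ and whether $\tau_1<g$. The last answer is fixed when the first entry of $\tau$ is created, and no rule changes it afterwards. We obtain a specification.

The triples of shift $0$ correspond bijectively to the admissible pairs, and have size $2(g+|\tau|)+1$. In both classes, the type decides whether the pair encodes an element of $\I(P)$. Lemma~\ref{lspec} concludes the proof.
\end{proof}

\subsection{The pair \{100, 102\}}

By Proposition~\ref{p102}, this class is algebraic. Its generating function can be written explicitly.

\begin{thm}\label{t100}
Let $p=y(1-y)$ and
\begin{gather*}
K(y)=\big(x^2-(1-x)p\big)\big(x^2-(1-2x)p+2p^2\big)-p^2y^2,\\
\varphi(y)=\frac{(1-x)p-x^2}{y^2},\qquad
\chi(y)=\frac px\left(1+\frac{xy}{(1-x)(1-x-y)}\right).
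\end{gather*}
The polynomial $K$ has power series roots $y_1=x^2+x^3+O(x^4)$ and $y_2=x^2+2x^3+O(x^4)$, and
$$F_{\{100,102\}}(x)=1+\frac{\varphi(y_1)\chi(y_1)-\varphi(y_2)\chi(y_2)}{\varphi(y_1)-\varphi(y_2)}.$$
In particular, this series is algebraic of degree at most $15$.
\end{thm}
\begin{proof}
Let $N_s$ be the generating function of the nonempty sequences with $0\le\tau_i<i+s$ that avoid 100 and 102. Let $N'_s$ count those that contain $0$ but do not start with it. With $N_{-1}=0$, the recurrences of \cite[Section 5.3]{Tes} read
\begin{align*}
N_s&=x+N_{s-1}+xN_{s+1}+N'_s,\\
N'_s&=\sum_{h=1}^s\Big(\frac{x^2c_h}{1-x}+x^2b_h\sum_{i\ge0}x^iN_{s-h+i}+xb_{h-1}\sum_{i\ge0}x^iN'_{s-h+i}\Big),
\end{align*}
where, by \cite[Sections 4.3 and 4.4]{Tes},
$$b_h=\sum_{n\ge0}\binom hn\binom{2n}n\frac{x^n}{n+1},\qquad
c_h=\sum_{n\ge d\ge0}\binom{h-1}d\binom{n+d}n\frac{n-d+1}{n+1}\,x^n.$$
Let $y$ be the series in $x,v$ without constant term such that $p=xv/(1-v)$. The generating functions of the Catalan and ballot numbers give
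$$\sum_{h\ge1}b_{h-1}v^h=\frac yx,\qquad\sum_{h\ge1}c_hv^h=\frac v{(1-v)(1-x-y)}.$$
Put $N(v)=\sum_sN_sv^s$ and $N'(v)=\sum_sN'_sv^s$. The recurrences become
\begin{align*}
N'(v)&=\Big(1-v-\frac xv\Big)N(v)-\frac x{1-v}+\frac{xN_0}v,\\
N'(v)&=\frac{x^2v}{(1-x)(1-v)^2(1-x-y)}+x\Big(\frac yv-x\Big)\frac{vN(v)-xN(x)}{v-x}+y\,\frac{vN'(v)-xN'(x)}{v-x}.
\end{align*}
At $v=x$, the first equation gives $N'(x)=N_0-xN(x)-x/(1-x)$. Eliminate $N'(v)$ and $N'(x)$, multiply by $v-x$, and use $v=p/(x+p)$. The result is
$$\frac{xK(y)}{p(x+p)^2}\,N(v)=\frac{xy}{1-y}\Big(\varphi(y)\chi(y)-\varphi(y)N_0-x^2N(x)\Big).$$
We have $K(x^2+\xi x^3)=x^6((\xi-1)(\xi-2)+O(x))$, so Hensel's lemma provides $y_1$ and $y_2$. Both correspond to series $v=x+O(x^2)$, which may be substituted in $N(v)$. Moreover $\varphi(y_1)=O(1)$ and $\varphi(y_2)=1/x+O(1)$. Subtracting the two resulting equations gives $N_0=F_{\{100,102\}}(x)-1$. The formula is symmetric in two of the six roots of $K$, whence the bound on the degree.
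\end{proof}

As a numerical check, $K$ has a double root near $y=0.143$ when $x\approx0.19739$. The reciprocal of this number agrees with the growth rate $5.0661\ldots$ conjectured by Pantone in \cite[Table 3]{Tes}.

\section{Transcendental generating functions}\label{strans}

\subsection{Four classes made of blocks}\label{sfour}

Define
\begin{align*}
\mathcal Z_D&=\I(010,011,120,201),&\mathcal A_D&=\I(000,010,100,101,110,120,201,1022),\\
\mathcal Z_U&=\I(010,011,120,210),&\mathcal A_U&=\I(000,010,100,101,110,120,210,1022).
\end{align*}
An indecomposable pattern with distinct entries that avoids 120 starts with its maximum. It is therefore some $D_k$ if it avoids 201, and some $U_k$ if it avoids 210. In a sequence avoiding 000, 010, 100, 101 and 110, each repeated value forms a summand $00$ on its own.

Consequently, for $V\in\{D,U\}$, the nonempty elements of $\mathcal Z_V$ and the elements of $\mathcal A_V$ are the inversion sequences made of a \emph{seed} followed by \emph{blocks}. Each block is order-isomorphic to some $V_k$ and lies above all earlier entries. In $\mathcal Z_V$, the seed is a nonempty run of zeros. In $\mathcal A_V$, it is empty, or it is nondecreasing, avoids 000, and ends with a repeated value. This factorization is unique.

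\begin{prop}\label{prefined}
If $\I(P)$ contains one of these four classes, then $F_P(x,r,w)$ is not D-finite in $x$.
\end{prop}
\begin{proof}
Write $F_P(x,t,t)=\sum_kg_k(x)t^k$, and consider a sequence with $\rec+\rep=k$. Let $i$ be $1$ or the position of a record. All entries before the next record lie in $[0,i-1]$, so there are at most $i+k$ of them. Hence the sequence has size at most $(k+1)^2$, and $g_k$ is a polynomial.

The seed $0^j$, or the seed $(0,0,1,1,\dots,j-1,j-1)$, can be followed by $j$ blocks of size $j$ that skip no value. This gives a sequence of $\I(P)$ of size at least $j^2$ with $\rec+\rep\le3j$. So $\deg g_k$ is not $O(k)$.

Suppose that $F_P(x,t,t)$ is annihilated by $\sum_{i=0}^et^iL_i$, where the $L_i$ are differential operators in $x$ with polynomial coefficients and $L_0\ne0$. Then $L_0g_k=-\sum_{i\ge1}L_ig_{k-i}$. Each $L_i$ increases degrees by at most a constant. On polynomials of large degree, $L_0$ changes the degree by a fixed constant. Hence $\deg g_k=O(k)$, a contradiction.
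\end{proof}

For the univariate series, we iterate a kernel equation and find infinitely many poles, a technique used for lattice walks in \cite{MR}.

\begin{prop}\label{pfour}
None of the four classes has a D-finite generating function.
\end{prop}
\begin{proof}
Let $u$ mark $s=|\sigma|-\max(\sigma)$, the number of values greater than $\max(\sigma)$ that can be appended to $\sigma$. The seeds of $\mathcal Z_V$ have generating function $xu/(1-\kappa u)$, where $\kappa=x$.

To build a nonempty seed of $\mathcal A_V$, choose the multiplicities of $0,1,2,\dots$ in turn. Multiplicities $0,1,2$ change $s$ by $-1,0,1$, with weights $1,x,x^2$. The resulting Motzkin path starts at $1$, stays positive and ends with an up step. So the seeds of $\mathcal A_V$, including $\varepsilon$, have generating function $u/(1-\kappa u)$, where now $\kappa$ is the series without constant term such that $\kappa=x^2+x\kappa+\kappa^2$.

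A block is determined by its maximum, which exceeds the previous maximum by some $h\in[1,s]$, and by a subset of the $h-1$ values in between. Appending a block thus replaces $u^s$ by $\sum_{h=1}^su^{s-h}xu(1+xu)^{h-1}$. The generating functions of $\mathcal Z_V$ and $\mathcal A_V$ are therefore $1+xH(1)$ and $H(1)$, where
$$H(u)=\frac u{1-\kappa u}+xu\,\frac{H(u)-H(1+xu)}{u-1-xu}.$$
A sequence in these classes is determined by its multiset of values and its block sizes. So there are at most $8^n$ of size $n$, and $H$ converges for $|u|\le2$ when $x$ is small.

Put $v=1-(1-x)u$ and $\eta(v)=H(u)$. The map $u\mapsto1+xu$ becomes $v\mapsto xv$, and the equation becomes
$$\Big(1-\frac va\Big)\eta(v)=(1-v)\big(b(v)+\eta(xv)\big),$$
where
$$a=\frac x{2x-1},\qquad b(v)=\frac{(1-x)v}{x\kappa(v-c)},\qquad c=1-\frac{1-x}\kappa.$$
At $v=a$ it gives $\eta(xa)=-b(a)$. Iterating it from $v=xa$ and from $v=x$ yields, for small $x\neq0$,
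\begin{align}
\eta(0)&=-\sum_{j\ge0}b(x^ja)\prod_{i>j}\frac{1-x^i}{1-x^ia},\label{e1}\\
H(1)=\eta(x)&=\sum_{j\ge1}b(x^j)\prod_{i=1}^j\frac{1-x^i}{1-x^i/a}+\eta(0)\prod_{i\ge1}\frac{1-x^i}{1-x^i/a}.\label{e2}
\end{align}
These formulas continue $H(1)$ meromorphically along any path on which $0<|x|<1$, $x\ne1/2$, and $\kappa$ is analytic, because $c$ is then finite and nonzero. We show that there are infinitely many poles.

For $\mathcal Z_V$ we have $c=1/a$. On the interval $(0,1/2)$, both $a$ and $c$ are negative. All products in \eqref{e1} and \eqref{e2} are then finite and positive, and the first sum in \eqref{e2} is analytic. The term of index $j$ in \eqref{e1} has a pole where $x^ja=c$, that is, where $x^{j+2}=(1-2x)^2$. This equation has a root in $(0,1/2)$ for every $j$, and no two values of $j$ share a root. Each root is a pole of $H(1)$.

For $\mathcal A_V$ we have $c=-x^2/\kappa^2$, and $\kappa$ branches only at $-1$ and $1/3$. Continue it through the upper half-plane to a small disc centred at $1/2$. There $\kappa(1/2)=\frac12e^{\pm i\pi/3}$ and $c(1/2)=e^{\pm i\pi/3}$. Shrink the disc so that $c$ is never an integer power of $x$ on it, and so that no factor $1-x^i/a=1+x^{i-1}(1-2x)$ with $i\ge1$ vanishes. Then the first sum and the last product in \eqref{e2} are analytic on the disc, and this product has no zero.

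By Rouch\'e's theorem, for each large $j$ the equation $x^{j+1}=(2x-1)c$ has a root $x_j\ne1/2$ in the disc. At this point $x^ja=c$. So $x^ia\ne1$ for all $i$, and $x^ia\ne c$ for $i\ne j$. Exactly one term of \eqref{e1} has a pole at $x_j$, so the $x_j$ are distinct poles of $H(1)$.
\end{proof}

\subsection{The patterns 0012, 0123, 1023 and 1032}

Let $B$ be a finite set of patterns such that every sequence avoiding $B$ avoids 000. Put
$$G_B(x)=\sum_\pi x^{|\pi|}\Big(\frac x{1-x}\Big)^{\dist(\pi)},$$
where $\pi$ ranges over the empty sequence and the patterns avoiding $B$.

\begin{lem}\label{ltransfer}
Suppose that $\rho\in\{1023,1032\}$ and $\rho\in B$, or that $\rho\in\{0012,0123\}$ and $012\in B$. If $\{\rho\}$ is tame, then $G_B$ is algebraic.
\end{lem}
\begin{proof}
Let $W_h(x)$ count the sequences over $[0,h-1]$ that avoid $B$. Choosing the set of values shows that $\sum_hx^hW_h(x)=G_B(x)/(1-x)$.

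First let $\rho\ne0012$. Let $\mathcal X$ be the set of sequences $0^g\cdot(h+1)^3\cdot(\tau+1)$, where $g>h\ge0$, the exponents denote repetitions, and $\tau$ is counted by $W_h$. These inversion sequences avoid $\rho$, and their generating function is $x^4G_B(x)/(1-x)^2$. Let $b\ge2$ bound the lengths in $B$. Let $R$ be the finite set of patterns of length at most $b+4$ that occur in no element of $\mathcal X$. Then $\rho\in R$, and we claim that
$$\mathcal X=\I(R)\setminus\I(R\cup\{0111\}).$$
Indeed, let $\sigma\in\I(R)$ contain 0111, and fix $\sigma_1$ and three equal positive entries. Together with any $b$ or fewer other entries, they form a pattern that occurs in an element of $\mathcal X$. In that occurrence they must match a zero and the three maxima. Hence every other entry of $\sigma$ is a zero preceding the three, or follows them and lies strictly between $0$ and their value. The entries of the second kind avoid $B$, so $\sigma\in\mathcal X$. If $\{\rho\}$ is tame, the generating function of $\mathcal X$ is thus a difference of algebraic series.

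For $\rho=0012$, take instead the sequences $(0,1,\dots,h)\cdot(h,h,h)\cdot\tau$, with $\tau$ counted by $W_h$. They avoid 0012, and their generating function is $x^4G_B(x)/(1-x)$. Only $h$ occurs four times, so the same argument applies with 0000 in place of 0111. Here we use the fact that a strictly increasing prefix of an inversion sequence must be $(0,1,\dots,h)$.
\end{proof}

\begin{lem}\label{lqueue}
For $B=\{000,010,100,101,210,11220\}$, the series $G_B$ is transcendental.
\end{lem}
\begin{proof}
A pattern avoiding $B$ is a 210-avoiding permutation in which some left-to-right maxima are doubled in place, so that no entry lies below two doubled values on its left. In $G_B$, each value has weight $X=x^2/(1-x)$, and each doubling has weight $x$.

Read the permutation from left to right. Call a value \emph{pending} if it is below the current maximum and has not yet appeared. A new maximum creates any number of pending values, and any other entry is the smallest pending value. After a doubled maximum, all values pending at that moment must appear before the next doubling. Call a prefix \emph{free} if no such obligation remains, and let $f(u)$ count free prefixes, with $u$ marking the number of pending values. Then $G_B=f(0)$.

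Each value in an obligation is preceded by a run of undoubled maxima, and so contributes $g=X/(1-X/(1-u))$. Decomposing according to the previous free prefix gives
$$f(u)=1+\frac{Xf(u)}{1-u}+X\,\frac{f(u)-f(0)}u+xX\,\frac{f(g)}{1-g}.$$
For small $x$, the series $f$ converges on $|u|\le1/2$, since the total weight of one step at $u=1/2$ is $O(|X|)$.

Let $x_*=(\sqrt{17}-1)/8$ be the positive solution of $X=1/4$. For $0<x<x_*$, put
$$\lambda=\frac{1-\sqrt{1-4X}}2,\qquad\theta=\frac\lambda{1-\lambda},\qquad q=\theta^2,\qquad\gamma=\frac{(1-2\lambda)^2}{(1-\lambda)xX}.$$
In the variable $v=(u-\lambda)/(u-1+\lambda)$, the map $u\mapsto g$ becomes $v\mapsto qv$. For small $x>0$, the function $\psi(v)=1+xXf(g)/(1-g)=\sum_j\psi_jv^j$ is analytic at $v=0$, and the equation for $f$ becomes
$$\gamma v\big(\psi(v/q)-1\big)+(\theta-v)(1-v)\psi(v)=\lambda f(0)(1-v)^2.$$
The coefficients of $v^0,v^1,v^2$ express $\psi_0,\psi_1,\psi_2$ in terms of $f(0)$ and algebraic functions of $x$. They also show that $\psi_1$ and $\psi_2$ are not both zero, since $f(0)\ne0$. The other coefficients show that the sequence $((-\sqrt\theta)^j\psi_j)_{j\ge1}$ solves
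\begin{equation}\label{e3}
\mu_{j+1}+\mu_{j-1}=d_j\mu_j\quad(j\ge2),\qquad d_j=\frac{\gamma q^{-j}-1-\theta}{\sqrt\theta}.
\end{equation}

On any compact subinterval of $(0,x_*)$, and on a complex neighbourhood of it, $|d_j|$ tends to infinity uniformly. Choose $J\ge2$ so that $|d_j|\ge3$ there for $j\ge J$, with $d_j>0$ on the interval. Set $\mu_{J-1}=1$ and
$$\frac{\mu_j}{\mu_{j-1}}=\cfrac1{d_j-\cfrac1{d_{j+1}-\cdots}}\qquad(j\ge J),$$
and extend $\mu$ down to index $1$ by \eqref{e3}. This solution is analytic in $x$, positive from index $J-1$ on, and decays faster than any exponential. The Wronskian of two solutions is constant, so every solution of at most exponential growth is proportional to $\mu$. Hence $\mu_2/\mu_1$ is a well-defined meromorphic function on $(0,x_*)$. For small $x$ we may take $J=2$, and $\mu_2/\mu_1=-\sqrt\theta\,\psi_2/\psi_1$. If $f(0)$ were algebraic, then $\mu_2/\mu_1$ would be algebraic and would have finitely many poles.

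No two consecutive terms of $\mu$ vanish, and if $\mu_j=0$ with $j\ge2$, then $\mu_{j-1}\mu_{j+1}<0$. So the number of sign changes of $(\mu_j)_{j\ge1}$ is finite, and is locally constant in $x$ wherever $\mu_1\ne0$. If $d_j<0$, there is a sign change among $\mu_{j-1},\mu_j,\mu_{j+1}$. As $x\to x_*$, we have $\gamma\to0$ and $\theta\to1$, so $d_j\to-2$ for every fixed $j$. The number of sign changes therefore tends to infinity. Thus $\mu_1$ has infinitely many zeros, and each is a pole of $\mu_2/\mu_1$.
\end{proof}

\begin{prop}\label{plong}
None of the patterns $0012$, $0123$, $1023$, $1032$ is tame.
\end{prop}
\begin{proof}
Reversing all the patterns of the set in Lemma~\ref{lqueue} does not change $G_B$, and gives a set containing 012. By Lemma~\ref{ltransfer}, 0012 and 0123 are not tame.

For $\rho\in\{1023,1032\}$, take $B=\{00,\rho\}$. Then $G_B(x)=S(x^2/(1-x))$, where $S$ counts the permutations avoiding $\rho$. These are equinumerous with the permutations avoiding 0123 \cite{BWX}, whose number is asymptotic to $C\,9^nn^{-4}$ for some $C>0$ \cite{Reg}. The coefficients of an algebraic series cannot have such an asymptotic form, because the exponent of $n$ is a negative integer \cite{Fla}. Lemma~\ref{ltransfer} applies again.
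\end{proof}

\section{The classification}\label{sclass}

We now prove Theorems~\ref{main} and~\ref{refined}. If $\I(P)$ contains one of the four classes of Section~\ref{sfour}, then that class is $\I(P\cup Q)$, where $Q$ is its defining set. By Propositions~\ref{prefined} and~\ref{pfour}, $P$ is then not tame, and both negative conclusions of Theorem~\ref{refined} hold. For (a) and (b), it thus suffices to show that $\I(P)$ has bounded width or lies in $\I(102)$ when the stated condition holds, and contains one of the four classes when it fails.

\subsection{Patterns of length 3}

If $P$ contains 021, the positive entries are nondecreasing and the width is at most $1$. The width is also at most $1$ if $P$ contains 201 and 210.

Suppose that $P$ contains 000 and 011. Then the positive entries are distinct and $0$ occurs at most twice. A record at position $i$ has value at most $i-1$ and is preceded by at least $i-2$ distinct smaller values. A smaller entry after it is therefore $0$ or the only missing value, so the width is at most $2$.

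Next, $\I(012)$ and $\I(001)$ are contained in $\I(102)$. To see this, let $(b,a,c)$ be an occurrence of 102 in an inversion sequence $\sigma$. Then $(\sigma_1,b,c)$ is an occurrence of 012. Let $i$ be the first index with $\sigma_i<i-1$. The entry $a$ has position at least $i$. If $a\le i-2$, then $(a,a,c)$ is an occurrence of 001, and otherwise $(\sigma_i,\sigma_i,c)$ is one.

Conversely, suppose that $P$ includes none of the six sets in (a). Take $V=D$ if $210\notin P$, and $V=U$ otherwise, so that $V_2\notin P$. The patterns of length 3 occurring in $\mathcal Z_V$ are 000, 001, 012, 021, 102 and $V_2$. Those occurring in $\mathcal A_V$ are the same, with 011 in place of 000. Since $P$ misses 000 or 011, the class $\I(P)$ contains $\mathcal Z_V$ or $\mathcal A_V$. The number of such sets $P$ is $2^5\cdot3\cdot3=288$.

\subsection{Indecomposable patterns}

If $00\in P$, every element of $\I(P)$ is increasing and has width $0$. If $P$ contains $D_i$ and $U_j$, the Erd\H os--Szekeres theorem bounds the width by $ij$.

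Otherwise $00\notin P$, and there is $V\in\{D,U\}$ such that $P$ contains no $V_k$. An occurrence of an indecomposable pattern in a direct sum lies in one summand. So the only indecomposable patterns occurring in $\mathcal A_V$ are $00$ and the $V_k$, and $\mathcal A_V\subseteq\I(P)$. This completes the proof of (a), (b) and Theorem~\ref{refined}.

\subsection{Single patterns}

A pattern contained in 0021, 0132 or 0213 is tame by Propositions~\ref{p102} and~\ref{p021}. Conversely, let $\rho$ be tame. It must occur in each of the four classes of Section~\ref{sfour}. Occurring in both $\mathcal Z_D$ and $\mathcal Z_U$ forces $\rho$ to be a direct sum of copies of $0$ and $10$, possibly preceded by a constant summand. Occurring in $\mathcal A_D$ forces that summand to have length at most $2$. Every pattern contained in $\rho$ is also tame, so $\rho$ avoids the four patterns of Proposition~\ref{plong}.

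If the first summand is $00$, avoiding 0012 leaves at most one other summand, and $\rho$ is contained in 0021. Otherwise, avoiding 0123 leaves at most three summands, and avoiding 1032 leaves at most one summand $10$. If there are three summands, avoiding 1023 shows that the first is not $10$. Thus $\rho$ is contained in 0132 or 0213, which proves (c).\qed

\medskip

For patterns of length 3, we expect that the statistics in Theorem~\ref{refined} are not needed to detect transcendence.

\begin{conj}\label{cj}
If $P$ is one of the 288 sets of patterns of length 3 that are not tame, then $F_P(x)$ is transcendental.
\end{conj}

\end{document}
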